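\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sq}{Sq}

\title{Forbidden patterns in tropical plane curves are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is tropically planar if it is the skeleton of a smooth tropical plane curve. These graphs have mostly been studied by finding patterns that cannot occur in them. We prove that no algorithm decides whether a pattern can occur. Given a polynomial with integer coefficients, we construct a $2$-connected graph that is a subgraph of a tropically planar graph if and only if the polynomial has an integer zero. The same holds for skeleta of arbitrary unimodular triangulations of lattice polygons. We also show that no finite list of forbidden patterns characterizes the tropically planar graphs.
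\end{abstract}

\section{Introduction}

A triangulation of a convex lattice polygon is \emph{unimodular} if it consists of lattice triangles of area $\frac12$. Smooth tropical plane curves are dual to regular unimodular triangulations. Such a curve of genus at least $2$ retracts onto a trivalent planar graph, its \emph{skeleton}, and the graphs that arise in this way are called \emph{tropically planar}. They were listed by computer up to genus $5$ in \cite{BJMS} and up to genus $7$ in \cite{CDJMS}.

Beyond these computations, the main approach has been to look for structures that never occur, or that occur only in small genus. Examples are sprawling nodes \cite{CDMY}, crowded graphs \cite{MorHyp}, TIE-fighters \cite{CDJMS}, and certain heavy cycles \cite{JT}. Such criteria characterize the tropically planar graphs up to genus $5$ \cite{JT}, and with one exceptional graph also in genus $6$ \cite{Tew}. Morrison and Tewari \cite{MT} found obstructions of a different kind. They classified the \emph{panoptigons}, the lattice polygons in which one lattice point sees all the others, and deduced that big face graphs of genus at least $12$ are not tropically planar. Their method was extended to prism graphs in \cite{JMW}. Finding further forbidden structures is posed as a problem in \cite[Research Project 7]{MorSurvey}.

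In this paper we ask whether this search can be completed, and we show that it cannot.

\begin{defn}
A finite graph is \emph{forbidden} if it is not a subgraph of any tropically planar graph. A \emph{pattern} is a finite graph in which some vertices are marked as \emph{boxes}. A trivalent graph \emph{has} this pattern if the pattern is obtained from it by contracting disjoint connected subgraphs of positive genus, one to each box. A pattern is \emph{forbidden} if no tropically planar graph has it.
\end{defn}

\begin{theorem}\label{thm:main}
From a polynomial $f\in\Z[z_1,\dots,z_k]$ one can compute a $2$-connected graph $H_f$ of maximum degree $3$ for which the following are equivalent.
\begin{itemize}
\item[(i)] The polynomial $f$ has a zero in $\Z^k$.
\item[(ii)] For all sufficiently large $d$, the graph $H_f$ is a subgraph of the skeleton of some smooth tropical plane curve of degree $d$.
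\item[(iii)] The graph $H_f$ is not forbidden.
\item[(iv)] The graph $H_f$ is a subgraph of the skeleton of some unimodular triangulation, regular or not, of a lattice polygon.
\end{itemize}
\end{theorem}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, no algorithm decides (i). This has the following consequences.

\begin{cor}\label{cor:main}
No algorithm decides whether a graph is forbidden, even among $2$-connected planar graphs, and no algorithm lists the forbidden graphs. No algorithm decides whether a pattern is forbidden. The least genus in which a non-forbidden graph $H$ occurs is not bounded by any computable function of the size of $H$.
\end{cor}

Because of (ii), it is just as impossible to decide whether a graph is excluded in all sufficiently large genera. By contrast, one can decide whether a given graph is itself tropically planar, since its genus leaves only finitely many polygons to examine \cite{BJMS}. A subgraph gives no such bound.

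These results leave open whether finitely many of the forbidden patterns might already suffice to characterize tropical planarity. A short visibility argument, modeled on \cite{MT}, rules this out as well.

\begin{theorem}\label{thm:finite}
For every finite list of forbidden graphs and forbidden patterns, there is a $3$-connected trivalent planar graph that avoids the whole list and is not tropically planar.
\end{theorem}

The proof of Theorem \ref{thm:main} treats a subgraph as a mechanism. If two unimodular triangles share an edge, then one determines the other up to a shear along that edge by an \emph{integer} amount. Each edge of the subgraph is therefore a hinge with an integer parameter, and each cycle imposes polynomial equations on these parameters. We build rigid parts out of one of the infinite families of panoptigons in \cite{MT}. Two parallel hinges make a slider, and sliders can add. A sheared pair of sliders can square. What remains is to show that a solution of the equations positions the mechanism without overlaps, and inside a \emph{regular} triangulation.

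Encoding equations in plane figures goes back to von Staudt, and is the basis of the universality theorems for point configurations \cite{Mnev} and for linkages \cite{KM}. Closer to our setting, real polynomial equations are encoded by triangles of prescribed area in \cite{DKMR}. We also use Klein's ping-pong argument and Tutte's observation that a non-separating induced cycle of a planar graph bounds a face \cite{Tutte}.

Section \ref{sec:background} collects what we need about triangulations and shears. Section \ref{sec:drawings} turns a polynomial into a straight-line drawing, and Section \ref{sec:hinged} replaces the drawing by hinged polygons. We triangulate these polygons and define $H_f$ in Section \ref{sec:graph}. The results above are proved in Section \ref{sec:proof}.

\section{Triangulations and shears}\label{sec:background}

All polygons in this paper are convex and two-dimensional. Let $\Delta$ be a unimodular triangulation of a lattice polygon $P$ with at least two interior lattice points. The \emph{weak dual graph} of $\Delta$ has the triangles as vertices, two being adjacent if they share an edge. Repeatedly deleting leaves and then smoothing the vertices of degree $2$ gives the \emph{skeleton}, a connected trivalent plane graph. It is tropically planar if $\Delta$ is \emph{regular}, that is, if the triangles are the domains of linearity of a convex function. Curves of degree $d$ correspond to $P=T_d=\conv((0,0),(d,0),(0,d))$.

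The bounded faces of the skeleton correspond to the interior lattice points of $P$, and their number is the \emph{genus}. A vertex of the skeleton that lies on the face of a point $p$ is a triangle containing $p$. A triangle whose three corners are interior to $P$ is a vertex of the skeleton, because its three dual edges lie on cycles.

Given a subdivision into lattice polygons and a function $\omega$ on the lattice points, we \emph{refine by $\omega$} by subdividing each cell according to the lower hull of its lattice points lifted to the heights $\omega$. This preserves regularity \cite[\S2.3]{DRS}: if a convex function $\phi$ induces the subdivision, then the heights $\phi+\delta\omega$ induce the refinement for small $\delta>0$. Refining by the function that is $-1$ at $p$ and $0$ elsewhere is called \emph{pulling} $p$. Pulling every lattice point in turn produces a unimodular triangulation.

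\begin{defn}
A finite family of polygons is \emph{regular} if its vertices can be given heights with the following property. For each polygon, some affine function equals the height at the vertices of that polygon and is strictly smaller than the height at all other vertices of the family.
\end{defn}

If a regular family of lattice polygons lies in the interior of a lattice polygon $P$, then its members are cells of a regular subdivision of $P$. It is enough to give very large heights to the corners of $P$.

\begin{lemma}\label{lem:glue}
Suppose two regular families lie in opposite closed half-planes bounded by a line $L$, and that they have the same two vertices on $L$ and no others. Then their union is regular.
\end{lemma}

\begin{proof}
Add an affine function to the heights of the second family so that the heights agree on $L$. Let $\ell$ be an affine function that vanishes on $L$ and is positive on the side of the second family, and add $B\max(\ell,0)$ to all heights. Keep the affine functions of the first family, and add $B\ell$ to those of the second. For large $B$ all the required inequalities hold.
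\end{proof}

For the rest of this section we write $(\xi,\eta)$ for the coordinates on $\Z^2$. The lines $\eta=j$ with $j\in\Z$ are \emph{rows}, and the \emph{inclination} of a vector is $\xi/\eta$. The \emph{shear} along a lattice line with primitive direction $d$ through a point $p_0$ is the map
\[p\mapsto p+\det(d,p-p_0)\,d .\]
Its linear part $S_d$ depends only on $\pm d$. Its integer powers are exactly the affine automorphisms of the lattice that fix the line pointwise and preserve its two sides.

\begin{lemma}\label{lem:free}
Consider finitely many primitive directions whose inclinations are finite and differ pairwise by at least $4$. If $d_1,\dots,d_k$ are among them and $S_{d_1}^{n_1}\cdots S_{d_k}^{n_k}$ is the identity, then the exponents belonging to each direction sum to zero.
\end{lemma}

\begin{proof}
Let $d=(\xi,\eta)$ have inclination $c$. If a vector has inclination $z$, then applying $S_d^n$ changes $1/(z-c)$ by $-n\eta^2$. For $n\ne0$, an inclination with $|z-c|>2$, including $z=\infty$, is thus sent to one with $|z-c|<2$. The latter is at distance more than $2$ from the inclinations of all the other directions. It follows that no nonempty reduced word in the $S_d$ fixes the inclination $\infty$. Hence the $S_d$ freely generate a free group, which gives the claim.
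\end{proof}

A \emph{tile} is a lattice triangle whose vertices lie on three consecutive rows, with the top and bottom vertices visible to one another. Every tile is equivalent to $\conv((0,0),(1,2),(k+1,1))$ for some $k\geq0$. For $k\ge2$ these are among the hyperelliptic panoptigons of \cite[Lemma 3.3]{MT}.

Suppose that each triangle $\tau$ of a unimodular triangulation carries an invertible affine map $g_\tau$. We call the maps \emph{coherent} if, whenever $\tau$ and $\tau'$ share an edge, $g_\tau^{-1}g_{\tau'}$ is an integer power of the shear along that edge. The next lemma says that tiles are rigid.

\begin{lemma}\label{lem:tile}
A tile has only one unimodular triangulation, and coherent maps on it are all equal.
\end{lemma}

\begin{proof}
The lattice points are $a=(0,0)$, $c=(1,2)$, and $r_i=(i,1)$ for $1\le i\le k+1$. The primitive segments between them are $ac$, $ar_i$, $cr_i$ and $r_ir_{i+1}$. No two of these cross, so the triangulation is unique.

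We may assume that $g_\tau$ is the identity for $\tau=acr_1$. Then all the maps have determinant $1$, and each lattice point has the same image under the maps of all triangles containing it. Suppose that $r_i$ is fixed. The signed areas of $ar_ir_{i+1}$ and $cr_ir_{i+1}$ give two linear equations for the image of $r_{i+1}$. They are independent because $a,c,r_i$ are not collinear. So $r_{i+1}$ is fixed too, and by induction every map is the identity.
\end{proof}

\section{From equations to drawings}\label{sec:drawings}

In this section and the next we use coordinates $(x,y)$. Let $N$ be a positive integer. Its value will be fixed in Section \ref{sec:graph} and does not depend on $f$. Write $\Sq(\sigma,T,X)$ for the relation
\[T=(b+3)\sigma\quad\text{and}\quad X=b(b+1)\sigma\qquad\text{for some integer } b\equiv2 \pmod N.\]

\begin{lemma}\label{lem:system}
From $f$ one can compute a system of relations of the forms $Y=Y'$, $Y+Y'=Y''$ and $\Sq(\sigma,T,X)$, where $\sigma$ is a distinguished unknown, with the following properties.
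\begin{itemize}
\item[(a)] If $f$ has an integer zero, then the system has a solution in positive integers in which every $b$ exceeds $N$.
\item[(b)] If the system has a real solution with $\sigma\neq0$, then $f$ has an integer zero.
\end{itemize}
\end{lemma}

\begin{proof}
Write each variable as a difference of two variables, and rewrite $f=0$ as an equality of two polynomials with nonnegative coefficients and positive constant terms. Name all intermediate results, and express products by means of $z^2+zz'+zz'+z'^2=(z+z')^2$. We obtain equations of the forms $z=1$, $z=z'$, $z+z'=z''$ and $z'=z^2$. An integer zero of $f$ gives a solution in positive integers, and any integer solution gives an integer zero of $f$.

Now replace each $z$ by an unknown $Z$, which stands for $z\sigma$. The equation $z=1$ becomes $Z=\sigma$, and the other linear equations keep their form. The equation $z'=z^2$ becomes
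\[\Sq(\sigma,T,X),\qquad T=NZ+5\sigma,\qquad X=N^2Z'+5NZ+6\sigma ,\]
with new unknowns $T$ and $X$, where the last two equations are written as repeated additions. Putting $b=Nn+2$, we see that together they say $Z=n\sigma$ and $Z'=n^2\sigma$ for an integer $n$. We may assume that every $z$ is squared somewhere, by adding equations with new left-hand sides; those new unknowns are then squares of integers. Taking $\sigma=1$ gives (a), and dividing by $\sigma$ gives (b).
\end{proof}

We now give each occurrence of an unknown its own copy, and chain the copies of each unknown together by new equalities. A relation $\Sq(\sigma,T,X)$ receives three copies $\sigma_1,\sigma_2,\sigma_3$ of $\sigma$, one copy of $T$, and two copies $X^-,X^+$ of $X$. Each unknown then appears in at least one and at most three relations. Order the unknowns so that $X^-$ precedes $T$ and $T$ precedes $X^+$ in each relation $\Sq$.

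A solution as in Lemma \ref{lem:system}(a) gives a drawing, as follows. Horizontal lines cut out one \emph{band} for each unknown, in the chosen order from bottom to top. The height of the band is the value of the unknown. Vertical lines cut out \emph{columns}, and each relation has its own group of consecutive columns. We say that a column \emph{has width $Y$} if we draw a diagonal of slope $1$ between opposite corners of its intersection with the band $Y$.
\begin{itemize}
\item The relation $Y=Y'$ has one column, which has both width $Y$ and width $Y'$.
\item The relation $Y+Y'=Y''$ has two columns, of widths $Y$ and $Y'$. In the band $Y''$ we draw a diagonal of slope $1$ across both columns.
\item A relation $\Sq$ has four columns. The first, third and fourth have widths $\sigma_1,\sigma_2,\sigma_3$, and the second has both width $X^-$ and width $X^+$. Measuring from the lower left corner of their intersection with the band $T$, put
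\[O=(\sigma,\sigma),\qquad C=(\sigma+X,T-\sigma),\qquad D=(\sigma+X,T-2\sigma).\]
We draw segments of slope $1$ from the corner to $O$, and from $C$ and $D$ to the top of the band. We also draw $OC$ and $OD$, which have directions $(b,1)$ and $(b+1,1)$. See Figure \ref{fig:fork}.
\end{itemize}

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.65]
\fill[gray!20] (1,1)--(7,3)--(7,4)--cycle;
\draw (0,0) rectangle (9,5);
\draw (1,0)--(1,5) (7,0)--(7,3) (7,4)--(7,5) (8,0)--(8,5);
\draw[dotted] (7,3)--(7,4);
\draw (0,0)--(1,1) (7,4)--(8,5) (7,3)--(9,5);
\draw[very thick] (7,4)--(1,1)--(7,3);
\fill (1,1) circle (3pt) node[below right]{$O$};
\fill (7,4) circle (3pt) node[above left]{$C$};
\fill (7,3) circle (3pt) node[below right]{$D$};
\node[below] at (0.5,0){$\sigma$};
\node[below] at (4,0){$X$};
\node[below] at (7.5,0){$\sigma$};
\node[below] at (8.5,0){$\sigma$};
\node[left] at (0,2.5){$T$};
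\end{tikzpicture}
\caption{The band $T$ in the four columns of a relation $\Sq(\sigma,T,X)$}
\label{fig:fork}
\end{figure}

The slanted segments form paths from the bottom of a band to its top, which we call \emph{tracks}. There are two tracks in Figure \ref{fig:fork}, and they share their first segment.

We in fact draw two disjoint copies of the system in one grid. The columns of the second copy are to the right of those of the first. Its bands are above those of the first, with one extra band of height $1$ in between. The rectangle formed by the bands and columns of one copy is a \emph{block}. The two blocks are disjoint.

The vertices of the drawing are \emph{nodes}, and $t_v$ is the position of the node $v$. Each triple $(O,C,D)$ is a \emph{fork}, with edges $OC$, $OD$ and $CD$. Every other bounded edge is a \emph{bar}, and has its direction in
\[U=\{(1,0),(0,1),(1,1)\}.\]
A \emph{link} is a bar, a fork, or one of the unbounded rays of the grid. The underlying plane graph, its forks, and the directions of its bars depend only on the system. They can be computed from $f$ whether or not there is a solution. The next two lemmas use only these data.

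\begin{lemma}\label{lem:redraw}
Assign points $t_v\in\R^2$ to the nodes of one block. Suppose that $t_{v'}-t_v\in\R u$ for every bar $vv'$ of direction $u$. Suppose also that for every fork there is an integer $b\equiv 2\pmod N$ with
\[t_C-t_O\in\R\,(b,1),\qquad t_D-t_O\in\R\,(b+1,1).\]
Then the signed heights of the bands solve the system.
\end{lemma}

\begin{proof}
The $y$-coordinate is constant on each horizontal line. The $x$-coordinate is constant on each vertical line, except that it might jump between the nodes $C$ and $D$ of a fork. This exception does not affect the columns of equalities and sums, so these relations hold. In particular, all copies of an unknown are equal.

Consider a fork. The band $X^+$ lies above it and measures the horizontal distance from $O$ to $C$. The band $X^-$ lies below it and measures the horizontal distance from $O$ to $D$. Both distances therefore equal $X$, and there is no jump. The other three columns have width $\sigma$, so $C$ and $D$ lie $T-2\sigma$ and $T-3\sigma$ above $O$. Hence $X=b(T-2\sigma)=(b+1)(T-3\sigma)$, which gives $T=(b+3)\sigma$ and $X=b(b+1)\sigma$.
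\end{proof}

\begin{lemma}\label{lem:order}
The bars of a block can be ordered so that each bar lies on a face inside the block whose other bars of the same direction all come earlier. For a horizontal bar, this face can be chosen to have no edge of a fork.
\end{lemma}

\begin{proof}
Every bar of slope $1$ lies on a face with no other bar of slope $1$.

From a horizontal bar, move up or down its column through empty rectangles until reaching a face bounded by a track. Every column contains a track, and such a face has only one horizontal bar. In the second column of a relation $\Sq$, move toward the band $X^+$ if the bar is above the fork, and toward $X^-$ otherwise. The faces met then have no edge of a fork. Order the horizontal bars by the length of the shortest such walk.

Each face has at most one vertical edge on its left and one on its right. From a vertical bar, move left and right through faces with two vertical bars. One of the two walks reaches a face with just one vertical bar. Otherwise we would cross the block inside a band without meeting a track, whereas every band of the block contains one. Order the vertical bars in the same way.
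\end{proof}

We return to the drawing of an actual solution and lift it to a convex function. Extend each track horizontally in both directions, so that it becomes the graph of a function $\gamma(x)$. Let $x=x_i$ be the vertical lines, and put
\[\phi(x,y)=5\sum_i\max(x-x_i,0)+\sum_\gamma\max(y-\gamma(x),0),\]
where $\gamma$ runs over the tracks and the horizontal lines.

Across an edge of slope $\mu$, the gradient of $\phi$ jumps by $m(-\mu,1)$, where $m$ counts the $\gamma$ containing the edge. A band has at most four tracks, so $1\le m\le9$. Across a vertical edge the gradient jumps by $(m',0)$, where $m'$ is $5$ plus the sum, over the tracks below the edge, of the slope on the left minus the slope on the right. All these slopes lie in $[0,1]$, and at most four tracks are slanted in any column, so $1\le m'\le 9$. Thus $\phi$ is convex, and its domains of linearity are the faces of the drawing.

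Let $R_v$ be the set of subgradients of $\phi$ at $t_v$. It is a polygon whose vertices are the gradients on the faces at $v$. It has one side for each edge at $v$, with the direction of that edge as outer normal. To each link we assign a point $q$. For a bar or ray it is the midpoint of the corresponding side, and for a fork it is the gradient on the triangle $OCD$. Then $q\in R_v$ exactly when $v$ is a node of the link. An interior point of $R_v$ lies in no other $R_{v'}$.

A \emph{port} $\pi$ is a link together with one of its nodes, and $q_\pi$ denotes the point of the link. There are nine \emph{types} of port. A bar or ray leaving the node in a direction $d\in\pm U$ has type $d$, and a fork has ports of types $O$, $C$ and $D$. Every node has at least three ports, and their types are distinct. Each type has two extreme directions $(d^-,d^+)$:
\[(d,d)\text{ for type }d,\quad ((1,0),(1,0))\text{ for }O,\quad ((-1,0),(0,-1))\text{ for }C,\quad ((0,1),(-1,0))\text{ for }D.\]
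For each type we will choose a vector $\alpha_\pi$ slightly clockwise from $d^-$ and a vector $\beta_\pi$ slightly counterclockwise from $d^+$. Let $K_\pi$ be the cone that they span.

\begin{lemma}\label{lem:inscribed}
There is an $\varepsilon>0$ with the following property. For any choice of the $\alpha_\pi$ and $\beta_\pi$ at positive angles less than $\varepsilon$ from $d^-$ and $d^+$, there is a number $b_0$ such that, whenever all forks have $b\ge b_0$, each $R_v$ contains a polygon $\Pi_v$ as follows.
\begin{itemize}
\item Its outer normals are the vectors $\alpha_\pi$ and $\beta_\pi$ for the ports $\pi$ at $v$.
\item Each $q_\pi$ is a vertex of $\Pi_v$, with normal cone $K_\pi$.
\item Its other vertices are interior to $R_v$.
\end{itemize}
Neither $\varepsilon$ nor $b_0$ depends on $f$ or $N$.
\end{lemma}

\begin{proof}
The jumps computed above determine $R_v$ and its points $q_\pi$ up to translation. A vertical line borders at most one column containing a fork. So only finitely many families of marked polygons occur, each depending continuously on at most one parameter $1/b$, and the list of families does not depend on $f$ or $N$. The conclusion will amount to strict inequalities. It therefore suffices to treat the finitely many limits at $1/b=0$.

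In such a limit, let $\pi,\pi'$ be consecutive ports in counterclockwise order. The boundary of $R_v$ from $q_\pi$ to $q_{\pi'}$ consists of two segments of positive length that meet at a corner. Their outer normals are the direction $d^+$ of $\pi$ and the direction $d^-$ of $\pi'$. Let $r$ be the intersection of the line through $q_\pi$ normal to $\beta_\pi$ with the line through $q_{\pi'}$ normal to $\alpha_{\pi'}$. These lines are obtained by tilting the two segments inward. For small angles, $r$ is close to the corner and strictly inside both sides there, so it is interior to $R_v$. The closed path through the points $q_\pi$ and $r$ has edges of positive length whose outer normals turn once around the circle, in steps of less than a half-turn. It therefore bounds the required convex polygon.
\end{proof}

\section{From drawings to hinged polygons}\label{sec:hinged}

We next describe a finite collection of rational polygons, called \emph{models}, with certain sides marked as \emph{hinges}. The collection does not depend on $f$ or $N$. All models lie in one plane, where they may overlap. Put
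\[e=(1,0),\qquad w_1=(2,1),\qquad w_*=(\tfrac52,1),\qquad w_2=(3,1).\]
To each type of port we attach a vector $d_\pi$ interior to $K_\pi$, a line $L_\pi$ parallel to $d_\pi$, and one side of that line:
\[
\begin{array}{c|c|c|c}
\text{type}&d_\pi&L_\pi&\text{side}\\\hline
u\in U&u&\det(u,\cdot)=-1&\det(u,\cdot)<-1\\
-u\in -U&-u&\det(u,\cdot)=1&\det(u,\cdot)>1\\
O&e&y=0&y<0\\
C,\ D&-e&y=0&y>0
\end{array}
\]
Choose rational $\alpha_\pi,\beta_\pi$ as in Lemma \ref{lem:inscribed}. Choose a rational point $p_\pi\in L_\pi$ far out in the interior of $K_\pi$. Choose a nearby rational point $p_\pi'$ in the interior of $K_\pi$, on the given side of $L_\pi$, with $p_\pi p'_\pi$ almost parallel to $\alpha_\pi\beta_\pi$. Let $\lambda_\pi$ and $\mu_\pi$ be the linear functions equal to $1$ on $\alpha_\pi\beta_\pi$ and on $p_\pi p'_\pi$, respectively. We can arrange that
\[\lambda_\pi>1\text{ at }p_\pi,p'_\pi,\qquad 0<\mu_\pi<1\text{ at }\alpha_\pi,\beta_\pi .\]
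We make these choices generically. Then the $36$ segments $0\alpha_\pi$, $0\beta_\pi$, $\alpha_\pi\beta_\pi$, $p_\pi p'_\pi$ have distinct directions, and none is parallel to a vector of $U$ or to $w_1$, $w_*$, $w_2$ or $(1,-1)$.

We assemble a complex $\MM$ from disjoint copies of the models, called \emph{pieces}, by gluing them along hinges.
\begin{itemize}
\item At each node we take a \emph{gate} $\conv(0,\alpha_\pi,\beta_\pi)$ for each port, and a \emph{gap} $\conv(0,\beta_\pi,\alpha_{\pi'})$ for each pair of consecutive ports. They are hinged in a ring around $0$.
\item At each port of a bar or fork, a \emph{cap} $\conv(\alpha_\pi,\beta_\pi,p_\pi,p'_\pi)$ is hinged to the gate along $\alpha_\pi\beta_\pi$. An \emph{elbow} $\conv(p_\pi,p'_\pi,p_\pi+d_\pi)$ is hinged to the cap along $p_\pi p'_\pi$.
\item For each bar of direction $u$, the parallelogram $\conv(p_u,\,p_u+u,\,p_{-u},\,p_{-u}-u)$ is hinged to the two elbows along $L_u$ and $L_{-u}$.
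\item For each fork, write $m=p_O+e+w_*$ and take
\begin{align*}
J_1&=\conv(p_O,\,p_O+e,\,m,\,p_O+w_1),& J_2&=\conv(p_O+e,\,m,\,m+w_2),\\
B_1&=\conv(p_O,\,p_O+w_1,\,p_C,\,p_C-w_1),& B_2&=\conv(m,\,m+w_2,\,p_D,\,p_D-w_2),\\
E_1&=\conv(p_C,\,p_C-e,\,p_C-w_1),& E_2&=\conv(p_D,\,p_D-e,\,p_D-w_2).
\end{align*}
The pieces $J_1,E_1,E_2$ are hinged along $y=0$ to the elbows at $O,C,D$, respectively. The pieces $J_1$ and $J_2$ are hinged along their common side of direction $w_*$. The parallelogram $B_i$ is hinged to $J_i$ and $E_i$ along its sides of direction $w_i$.
\end{itemize}
The parallelograms in the last two items are \emph{needles}. The gate of a ray has only two hinges, and we count it as a separate model. Every point of $\MM$ keeps the coordinates that it has in its model. In these coordinates, two hinged pieces lie on opposite sides of their hinge. For $B_1$ and $B_2$ this uses that $p_O$ is on the positive $x$-axis, while $p_C$ and $p_D$ are on the negative $x$-axis.

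Given the drawing of a solution and a large number $s$, we \emph{place} $\MM$ in the plane. The gates, gaps, caps and elbows at a node $v$ are translated by $st_v$. For a fork let
\[A=\begin{pmatrix}1&b-2\\0&1\end{pmatrix}.\]
We map $J_1$ and $J_2$ by $p\mapsto st_O+Ap$, the piece $E_1$ by $p\mapsto st_C+Ap$, and $E_2$ by $p\mapsto st_D+Ap$. These maps agree with those of the elbows on the line $y=0$.

The maps on the two neighbors of a needle differ by a translation parallel to its hinges. For a fork this holds because $Aw_1=(b,1)$ and $Aw_2=(b+1,1)$. The needle therefore has an affine map of determinant $1$ that agrees with both neighbors on its hinges. It is the map of one neighbor, composed with a shearing along their hinge by a fixed rational multiple of $s$. See Figure \ref{fig:bar}.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=1.1]
\filldraw[fill=gray!25] (2,-0.3)--(3,-0.3)--(9,0.3)--(8,0.3)--cycle;
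\draw (0,0)--(1,-0.5)--(1,0.5)--cycle;
\draw (1,-0.5)--(2,-0.7)--(2,-0.3)--(1,0.5);
\draw (2,-0.7)--(3,-0.3);
\draw (11,0)--(10,0.5)--(10,-0.5)--cycle;
\draw (10,0.5)--(9,0.7)--(9,0.3)--(10,-0.5);
\draw (9,0.7)--(8,0.3);
\draw[very thick] (2,-0.3)--(3,-0.3) (8,0.3)--(9,0.3);
\fill (0,0) circle (1.5pt) node[left]{$st_v$};
\fill (11,0) circle (1.5pt) node[right]{$st_{v'}$};
\end{tikzpicture}
\caption{A schematic placed bar: gate, cap, elbow, needle, elbow, cap, gate}
\label{fig:bar}
\end{figure}

Enlarge $b_0$ so that, for all $b\ge b_0$, the vector $(b,1)$ is interior to $K_O$ and $-(b,1)$ is interior to $K_C$ and $K_D$. Assume that all forks have $b\ge b_0$. Then the following hold.
\begin{itemize}
\item[(P1)] Every vertex of a placed piece is either some $st_v$, or has the form $st_v+c$ with $c$ belonging to a port $\pi$ at $v$ and independent of $s$. Here $c$ is one of $\alpha_\pi,\beta_\pi,p_\pi,p'_\pi$, or it is $p_\pi$ plus a nonzero vector of $K_\pi$. In the last case $c$ is interior to $K_\pi$, and $\lambda_\pi(c),\mu_\pi(c)>1$.
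\item[(P2)] If $\pi$ is a port at $v$ and $v'$ is another node of its link, then $t_{v'}-t_v$ is interior to $K_\pi$.
\end{itemize}

\begin{prop}\label{prop:regular}
If all forks have $b\ge b_0$, then for all large $s$ the placed pieces form a regular family, and the placement of $\MM$ is injective.
\end{prop}

\begin{proof}
The cones of different ports at a node meet only in $0$, and the vectors $c$ of one port are distinct. So for large $s$, distinct vertices of $\MM$ are placed at distinct points.

We first consider the pieces of a single bar or fork, without its gates. We show that they form a regular family by cutting them apart as in Lemma \ref{lem:glue}. By (P1) and (P2), the placed line $\mu_\pi=1$ cuts off the cap at each port. For a bar, the two hinge lines of the needle then separate the remaining three pieces.

For a fork, the horizontal line through $st_O$ cuts off the elbow at $O$. Next we cut along the hinge between $J_1$ and $J_2$. Its direction $Aw_*$ lies strictly between those of $t_C-t_O$ and $t_D-t_O$. For large $s$ it therefore separates $J_1,B_1,E_1$ and the elbow at $C$ from $J_2,B_2,E_2$ and the elbow at $D$. In each half, a horizontal line cuts off the elbow, and the hinge lines of $B_i$ separate what is left. In every cut, the only vertices on the line are the ends of the hinge.

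Let $\omega_2$ be the height function obtained in this way on the vertices of these families, extended by zero to all other vertices. Let $\omega_1$ be $1$ at the points $st_v$ and $0$ elsewhere. Finally, put
\[\omega_0(st_v)=s\phi(t_v),\qquad \omega_0(st_v+c)=s\phi(t_v)+\langle q_\pi,c\rangle\quad\text{if $c$ belongs to }\pi .\]
We claim that $\omega_0+\delta\omega_1+\delta^2\omega_2$ has the required property for small $\delta>0$.

For a vertex $g$ of $\Pi_v$, let $\ell_g(p)=s\phi(t_v)+\langle g,p-st_v\rangle$. At a vertex $st_{v'}+c$ belonging to a port $\pi$ at $v'$, we have
\[\omega_0-\ell_g=s\bigl[\phi(t_{v'})-\phi(t_v)-\langle g,t_{v'}-t_v\rangle\bigr]+\langle q_\pi-g,c\rangle ,\]
and at $st_{v'}$ only the first term appears. If $g\notin R_{v'}$, then the bracket is positive, so the whole expression is positive for large $s$. If $g\in R_{v'}$, then the bracket vanishes and $g$ is a vertex of $\Pi_{v'}$. The second term is then nonnegative, since $c$ lies in the normal cone of $\Pi_{v'}$ at $q_\pi$. By (P1), it vanishes only if $g=q_\pi$, or if $c\in\{\alpha_\pi,\beta_\pi\}$ and $g$ is the other end of the side with normal $c$.

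Suppose that $g$ is interior to $R_v$. Then $\ell_g\le\omega_0$, with equality exactly at the three vertices of a gap, and every gap arises in this way. For a triangle, this property persists under small changes of the heights. This takes care of the gaps.

Suppose that $g$ is the point of a link. Then $\ell_g\le\omega_0$, with equality exactly at the points $st_v$ of its nodes and at the vertices belonging to its ports. For small $\delta$ only these vertices need further attention. For a piece of the link other than a gate, use $\ell_g+\delta^2\ell$, where $\ell$ is the affine function of that piece for $\omega_2$. It is strictly below the heights at the points $st_v$ because of $\omega_1$. For the gate of $\pi$ at $v$, the interpolating function is
\[\ell_g(p)+\delta\bigl(1-\lambda_\pi(p-st_v)\bigr)+O(\delta^2).\]
By (P1) and (P2), the coefficient of $\delta$ is negative at all other vertices of the link. This proves the claim.

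The placed pieces are thus cells of a subdivision, so any two meet in at most a common vertex or a common side. Two pieces of $\MM$ with two common vertices are hinged along the side between them. Hence the placement is injective.
\end{proof}

\section{From hinged polygons to a graph}\label{sec:graph}

We now choose a lattice, and a chain of tiles in each model that will hold its hinges rigidly together. For positive integers $M$ and $N$, put
\[\xi=MNy,\qquad \eta=M(x+y),\qquad \Lambda=\{(x,y):\xi,\eta\in\Z\}.\]
From now on, lattice points, rows, tiles and shears in the plane of the models refer to $\Lambda$ with the coordinates $(\xi,\eta)$. The rows depend only on $M$, and no hinge is parallel to them. The powers of the shear along the line $y=0$ are the maps
\begin{equation}\label{eq:horizontal}
(x,y)\mapsto(x+nNy,\,y),\qquad n\in\Z .
\end{equation}

\begin{lemma}\label{lem:strips}
One can choose $M$ and $N\geq b_0$ so that all models are lattice polygons, together with the following data.
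\begin{itemize}
\item[(a)] In the relative interior of each hinge there is a lattice segment between two consecutive rows, its \emph{joint}. Different joints are at least ten rows apart.
\item[(b)] Each model $Q$ contains a lattice polygon, its \emph{strip}, which meets $\partial Q$ exactly in the joints of $Q$. The strip is cut by diagonals, called \emph{chords}, into tiles that form a path.
\item[(c)] Each model $Q$ contains a lattice polygon, its \emph{collar}, which is a neighborhood of the strip relative to $Q$. The collar meets $\partial Q$ exactly in one segment in the relative interior of each hinge, and this segment depends only on the hinge.
\item[(d)] No chord of any model is parallel to another chord or to a hinge. The inclinations of chords and hinges are finite, and distinct inclinations differ by at least $4$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $M$ so that all vertices of models lie on rows. Take it large enough that each hinge contains a segment between consecutive rows, at least ten rows from the ends of the hinge, with these segments at least ten rows from each other. They will be the joints.

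In a model $Q$, take the convex hull of the joints and of two interior points, one five rows above all the joints and one five rows below them. Replace each side other than a joint by a slightly bulging arc. We get a convex set that meets $\partial Q$ only in the joints and has no other segments in its boundary. Let $l_j$ and $r_j$ be its two boundary points on row $j$, with $l_j$ having the smaller $y$-coordinate. Consider the sequence of triangles
\[\dots,\quad l_jr_{j+1}r_{j+2},\quad l_jl_{j+1}r_{j+2},\quad l_{j+1}r_{j+2}r_{j+3},\quad\dots\]
Each joint is a side of exactly one of them. Keep the triangles from the first that contains a joint to the last that does. Their union is a convex polygon, which will be the strip. Call a vertex of it \emph{free} if it is not on a joint.

Every segment $l_jr_{j+1}$ or $l_jr_{j+2}$ has a free endpoint, because the joints are far apart. A vertex lies on at most one chord of height $1$ and at most one of height $2$. If we slide the free vertices along their rows, the inclinations of the chords are therefore distinct nonconstant affine functions of their positions. A small generic move makes the free vertices rational and gives the first statement of (d).

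For the collar, extend each joint by one row at both ends. Take the convex hull of these segments, of two rational points on either side of each free vertex and close to it on its row, and of two rational interior points on rows above and below the strip.

All points chosen so far are rational and lie on rows. Take $N\geq b_0$ so large and divisible that they all have even $\xi$-coordinate and that distinct inclinations differ by at least $8$. The sides $l_jr_{j+2}$ of our triangles are pairwise disjoint. Move one free endpoint of each by one lattice step along its row. These sides become primitive, so all the triangles become tiles. Each inclination changes by at most $2$, so (d) holds. For large $N$ the steps are short enough to keep each strip strictly convex, with its free vertices in the interior of the collar.
\end{proof}

We fix these choices. The constants have been chosen in the order $\varepsilon$, the models, $b_0$, $M$, $N$, and none of them involves $f$. The system of Lemma \ref{lem:system} and the complex $\MM$ are now formed with this value of $N$.

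We triangulate $\MM$ by refining its pieces by a sequence of functions on its lattice points.
\begin{enumerate}
\item Refine by the function that is $0$ on the collars and $1$ elsewhere. Each collar becomes a cell.
\item Refine by the function that is $0$ on the strips and $1$ elsewhere. Each strip becomes a cell.
\item Order the vertices of each strip by listing those of its first tile by row, followed by the new vertex of each later tile. The ends of the joints then appear in the order of their rows. All other vertices belong to just one strip, so these orders extend to a single order on the vertices of all strips. Give these vertices rapidly increasing heights, give still larger heights to all other lattice points, and refine. On each strip this induces the placing triangulation \cite[\S4.3]{DRS}, which is its division into tiles.
\item Pull every lattice point.
\end{enumerate}
The result is a unimodular triangulation of $\MM$ in which every collar and every tile is a union of triangles.

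A lattice point $p$ of a collar is interior to a piece or lies in the relative interior of a hinge. So the triangles containing $p$ form a cycle $C_p$ in the weak dual graph of $\MM$. We define
\[H_f=\bigcup_{p}C_p ,\]
where $p$ runs over the lattice points of the collars. This graph is computable from $f$ and has maximum degree $3$. It is connected, because the cycles of adjacent points share an edge and the collars of hinged pieces meet. Every edge lies on a cycle, and a connected bridgeless graph of maximum degree $3$ is $2$-connected.

\begin{prop}\label{prop:complete}
If $f$ has an integer zero, then for all large $d$ the graph $H_f$ is a subgraph of the skeleton of a regular unimodular triangulation of $T_d$.
\end{prop}

\begin{proof}
Take a solution as in Lemma \ref{lem:system}(a). All its forks have $b>N\ge b_0$. The matrices $A$ preserve $\Lambda$ by \eqref{eq:horizontal}. The translations and the shearings of the needles are rational and proportional to $s$, so they preserve $\Lambda$ when $s$ is a sufficiently divisible integer. Take such an $s$ that is also large enough for Proposition \ref{prop:regular}.

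For all large $d$, a translate of $T_d$ in the coordinates $(\xi,\eta)$ contains the placed pieces in its interior. They are cells of a regular subdivision of this triangle. The placement is injective, so the functions used to triangulate $\MM$ can be transferred to the placed pieces and extended by zero. Refine by them in turn, and then pull the remaining lattice points. We obtain a regular unimodular triangulation. Refinement commutes with affine automorphisms of the lattice, so this triangulation contains the placed triangulation of $\MM$. All corners of the placed triangles are interior points. These triangles are therefore vertices of the skeleton, with their adjacencies unchanged.
\end{proof}

\section{Forbidden patterns cannot be classified}\label{sec:proof}

It remains to show that every occurrence of $H_f$ comes from a zero of $f$.

\begin{prop}\label{prop:sound}
If $H_f$ is a subgraph of the skeleton $G$ of a unimodular triangulation $\Delta$ of a lattice polygon, then $f$ has an integer zero.
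\end{prop}

\begin{proof}
\emph{Step 1: the tiles of one block appear in $\Delta$.} Let $p$ be a lattice point of a strip, with neighbors $p_1,\dots,p_k$ in cyclic order. They lie in collars by Lemma \ref{lem:strips}(c). Let $\tau_i$ be the triangle $pp_ip_{i+1}$, and let $\tau_i'$ be its neighbor across $p_ip_{i+1}$. The edges $\tau_i\tau_i'$ belong to $H_f$. Since $G$ is trivalent, they are the only edges of $G$ that leave $C_p$.

Removing $\tau_{i-1}$ and $\tau_i$ from $C_{p_i}$ leaves a path from $\tau'_{i-1}$ to $\tau'_i$ that avoids $C_p$. So all the $\tau'_i$ lie on one side of $C_p$ in the plane graph $G$. As $G$ is connected, the other side is a face.

Different points $p$ give different faces, so at most one gives the unbounded face. The pieces of the nodes, bars and forks of one block are disjoint from those of the other. We restrict attention to a block in which every such face is bounded. Each lattice point $p$ of its strips then corresponds to an interior vertex $\hat p$ of $\Delta$.

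A triangle $\tau=pp'p''$ in one of these strips is a vertex of $G$ lying on three different bounded faces. As a triangle of $\Delta$, it is therefore $\hat p\hat p'\hat p''$. Let $g_\tau$ be the affine map that takes $p,p',p''$, in the coordinates of the model, to $\hat p,\hat p',\hat p''$. It takes $\Lambda$ onto $\Z^2$. Adjacent triangles lie on opposite sides of their common edge, both in the models and in $\Delta$, so the maps $g_\tau$ are coherent. By Lemma \ref{lem:tile} they are constant on each tile.

\smallskip
\emph{Step 2: the nodes are rigid.} Form the graph whose vertices are the tiles of the block and whose edges are the chords and joints between them. Crossing an edge composes the affine map on the right with an integer power of the shear along that edge. We call this integer the \emph{exponent} of the oriented edge. By Lemmas \ref{lem:free} and \ref{lem:strips}(d), we have:
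\begin{equation}\label{eq:balance}
\text{along a closed walk, the exponents belonging to each direction sum to zero.}
\end{equation}
The gates and gaps at a node $v$ contain a cycle $Z_v$ of tiles. They are copies of different models, so the edges of $Z_v$ have distinct directions. By \eqref{eq:balance} their exponents vanish. All tiles of $Z_v$ thus have the same map $g_v$.

\smallskip
\emph{Step 3: the bars slide.} A bar $vv'$ of direction $u$ gives a path of tiles from $Z_v$ to $Z_{v'}$. The edges of this path have distinct directions, except that the two joints of the needle both have direction $u$. Bars of different directions give paths with no direction in common. A fork gives a tree joining $Z_O$, $Z_C$ and $Z_D$. The only direction that it shares with the path of a bar is the horizontal one, which occurs only for horizontal bars.

We claim that, along the path of each bar, the exponents of each direction sum to zero. Use induction along the order of Lemma \ref{lem:order}. The face provided by that lemma gives a closed walk. It is made of the paths of its bars, arcs of cycles $Z_v$, and possibly a path through a fork. The arcs have exponent zero. Apart from these, a direction on the path of our bar can occur in the walk only on the paths of earlier bars, where its exponents sum to zero. The claim now follows from \eqref{eq:balance}.

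Hence the two joints of the needle have opposite exponents, and all other exponents on the path vanish. Opposite shears along two lines of direction $u$ compose to a translation along $u$, so $g_v^{-1}g_{v'}$ is such a translation. The bars connect all nodes of the block. After composing all maps on the left with the inverse of one $g_v$, we may therefore write
\[g_v(p)=p+t_v ,\]
where $t_{v'}-t_v\in\R u$ for each bar $vv'$ of direction $u$.

\smallskip
\emph{Step 4: the forks square.} Apply \eqref{eq:balance} to the face above $OC$ and the face below $OD$. The bars contribute zero, so the exponents of each direction sum to zero on the path from $Z_O$ to $Z_C$ and on the path from $Z_O$ to $Z_D$. On the first path only the directions $e$ and $w_1$ are repeated, and on the second only $e$ and $w_2$. Thus the two joints of each $B_i$ have opposite exponents. All other exponents vanish, except possibly at the three joints on $y=0$.

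The tiles of $J_1$ and $J_2$ therefore have the map $p\mapsto t_O+Ap$, where by \eqref{eq:horizontal}
\[A=\begin{pmatrix}1&b-2\\0&1\end{pmatrix}\quad\text{for an integer } b\equiv2\pmod N .\]
The tiles of $E_1$ have the map $p\mapsto t_O+A(p+\rho w_1)$ for some real $\rho$. This map agrees with $g_C$ on the line $y=0$, and in particular at the origin. So $t_C-t_O=\rho\,(b,1)$. In the same way, $t_D-t_O$ is a multiple of $(b+1,1)$.

\smallskip
\emph{Step 5: the solution.} By Lemma \ref{lem:redraw}, the points $t_v$ give a real solution of the system. Suppose that $\sigma=0$. Let $v$ and $v'$ be the two nodes at the left end, within the block, of a band belonging to $\sigma$. Then $t_v=t_{v'}$. Both nodes have a bar leaving to the right, so $Z_v$ and $Z_{v'}$ pass through copies of the same tile of the same gate. These copies have the same image in $\Delta$. This is impossible, since distinct vertices of $H_f$ are distinct triangles of $\Delta$. So $\sigma\ne0$, and $f$ has an integer zero by Lemma \ref{lem:system}(b).
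\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:complete} shows that (i) implies (ii). The implications from (ii) to (iii) and from (iii) to (iv) are immediate. Proposition \ref{prop:sound} shows that (iv) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
An algorithm deciding whether $H_f$ is forbidden would decide whether $f$ has an integer zero, contrary to \cite{Mat}. Restricting to planar graphs does not help, since planarity is decidable and nonplanar graphs are forbidden.

The tropically planar graphs of each genus can be computed \cite{BJMS}, so the non-forbidden graphs can be listed. If the forbidden graphs could be listed too, or if the least genus had a computable bound, we would again have a decision algorithm.

Finally, let $H$ be a graph with $n$ vertices inside a connected trivalent graph $G$. Contract to a box each component of $G-V(H)$ that has positive genus. At most $3n$ edges meet $V(H)$, and a tree component with $k$ outgoing edges has $k-2$ vertices. The resulting pattern thus has at most $4n$ vertices and $6n$ edges, and it contains a copy of $H$ that avoids the boxes. Conversely, every graph with such a pattern contains $H$. So $H$ is forbidden if and only if all of these finitely many patterns are forbidden, and an algorithm for patterns would give one for graphs.
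\end{proof}

For Theorem \ref{thm:finite} we use the following case of a result of Lagarias and Ziegler \cite[Theorem 1]{LZ}. If the interior of a lattice polygon contains exactly $k\ge1$ points of $2\Z^2$, then its area is bounded in terms of $k$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
For $m\geq n\ge2$, triangulate the trapezoid $\conv((0,0),(m,0),(0,1),(n,1))$ by joining $(0,1)$ to all lattice points at height $0$, and $(m,0)$ to all lattice points at height $1$. Add a vertex $\infty$ joined to all these points. This gives a simplicial triangulation of the sphere. Its dual $G_{m,n}$ is a $3$-connected trivalent planar graph of genus $m+n+2$.

The graph $G_{n,n}$ is tropically planar. Indeed, the triangles of the trapezoid form a regular family by Lemma \ref{lem:glue}. For $m=n$ they therefore extend to a regular unimodular triangulation of $[-1,n+1]\times[-1,2]$, whose skeleton is $G_{n,n}$.

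For fixed $n$ and large $m$, the graph $G_{m,n}$ is not tropically planar. Being $3$-connected, it has the same faces in every planar embedding. The faces dual to $\infty$ and to $(0,1)$ each share an edge with all but at most $n$ of the other faces, and one of the two is bounded. If the graph arises from a polygon $P$, then some interior lattice point, say the origin, sees all but at most $n$ of the interior lattice points. It sees no other point of $2\Z^2$. So the interior of $P$ contains between $1$ and $n+1$ points of $2\Z^2$. The area of $P$, and by Pick's theorem its genus, is then bounded in terms of $n$.

Now suppose that every member of the list has at most $k$ vertices and at most $k$ edges, and put $n=3k+3$. The graph $G_{m,n}$ contains a ladder whose $m$ rungs are dual to the edges at height $0$. Deleting an inner rung and smoothing its ends gives $G_{m-1,n}$.

Let $m>n$. If $G_{m,n}$ contains a graph from the list, then some inner rung is disjoint from it, and $G_{m-1,n}$ contains it too. If $G_{m,n}$ has a pattern from the list, then at most $k$ of its edges are left uncontracted. Some three consecutive rungs, with the edges between them, then lie in one box. Deleting the middle rung keeps this box connected and of positive genus, so $G_{m-1,n}$ has the same pattern. Repeating this leads to the tropically planar graph $G_{n,n}$, a contradiction. Hence every $G_{m,n}$ with $m\ge n$ avoids the list, and for large $m$ it is the required graph.
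\end{proof}

We end with three questions about where undecidability begins.
\begin{itemize}
\item The complex $\MM$ has many holes, and our equations come from the cycles around them. Is it decidable whether a given triangulated disk occurs in a unimodular triangulation of a lattice polygon?
\item Our construction gives no bound on the lattice width of the polygon in terms of $H_f$. For fixed $w$, is it decidable whether a graph occurs in a tropically planar graph arising from a polygon of lattice width at most $w$?
\item The known forbidden patterns have very few boxes. Is there an algorithm for patterns with a single box, or with any fixed number of boxes?
\end{itemize}

\end{document}
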